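\documentclass[10pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}^2_s}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\strain}{\boldsymbol{\epsilon}}
\newcommand{\stress}{\boldsymbol{\sigma}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\slu}{|\partial_u\F|}
\newcommand{\slz}{|\partial_z^-\F|}
\DeclareMathOperator{\argmin}{argmin}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Diss}{Diss}
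\DeclareMathOperator{\Work}{Work}

\title{\bf A short proof of the convergence of staggered evolutions\\ in phase field fracture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
Almi and Negri proved that the staggered minimization scheme for a planar phase field energy with non-interpenetration converges, in an arc-length parametrization, to a balanced viscosity evolution. We give a short proof of their theorem, with the same hypotheses and the same interpolating curves. The main point is that the upper energy-dissipation inequality does not depend on the scheme. It holds along every Lipschitz curve with non-increasing phase field and bounded energy, even if the unilateral slope is not integrable, and it follows by averaging the convexity inequality. The interpolating flows are obtained from the classical theory of convex gradient flows, and strong compactness of the displacements from an ordinary differential equation.

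\section{Introduction}

Phase field models describe a crack in an elastic body by a function $z$ with values in $[0,1]$, which is small near the crack and close to $1$ away from it. Since \cite{BFM}, quasi-static evolutions have commonly been computed by minimizing an energy $\F(t,u,z)$ of Ambrosio--Tortorelli type \cite{AT} alternately in the displacement $u$ and in the phase field $z$. This energy is convex in each variable but not in the pair. The scheme therefore finds only critical points, its output may jump in time, and one has to ask which evolution it approximates as the time step vanishes.

Knees and Negri \cite{KN} answered this question for separately quadratic energies in the plane, with $z$ constrained to decrease at every iteration. They joined the iterates by segments, bounded the length of the resulting curves, and showed that the limits are parametrized balanced viscosity evolutions, a notion for which we refer to \cite{MRS16}. Almi and Negri \cite{AN} extended the result to nonlinear energies which distinguish tension from compression, as in \cite{AMM}. They replaced the segments by gradient flows, in $H^1$ for $u$ and in $L^2$ for $z$. Their limit curves are in equilibrium wherever time advances, and satisfy an energy-dissipation equality which also describes the jumps. Later work treats schemes with an added viscosity \cite{Almi} or locality constraint \cite{BRKM}, and the relation with Griffith's criterion \cite{MN}. We know of no other proof of the theorem of \cite{AN}.

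The purpose of this paper is to give a simpler one. The hard part of \cite{AN} is the upper energy-dissipation inequality. The limit phase field is only known to be Lipschitz in $L^2$, so the usual chain rule does not apply, and the energy estimate controls the product $\slz\,\|z'\|_{L^2}$ but not the slope $\slz$ alone. In \cite[Section~5.3]{AN} this is overcome through nine lemmas. They return to the discrete scheme with new interpolants, analyze the set where $z$ moves, prove that the slope is integrable on that set, and construct Riemann sums there.

We show that integrability of the slope is not needed (Proposition~\ref{p.upper}). Convexity bounds the energy released between two points of the curve. We choose the two points at distance $\delta$ in the arc-length of $z$ alone, and integrate over the position of the first. The energies telescope, and the slope is integrated against exactly the measure $\|z'\|_{L^2}\di s$ which appears in the theorem.

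Two other parts of the proof also become short. The unilateral flow for $z$ is the ordinary gradient flow of a convex functional with a fixed obstacle (Proposition~\ref{p.zflow}), so that one classical theorem and one length estimate serve for both variables. The flows for $u$ all lie in a continuous image of a compact set (Proposition~\ref{p.uflow}). This gives strong compactness by the Arzel\`a--Ascoli theorem, without resolvent convergence or a case analysis.

Several ideas come from earlier work. From \cite{AN} we keep the division into a lower and an upper inequality, the \L ojasiewicz bound on the length of a flow, and the splitting of an energy increment into a part with $z$ frozen and a part estimated by convexity. The absorption argument which bounds the total length is that of \cite{KN}. The replacement of a monotonicity constraint by an obstacle was found in \cite[Theorem~5.1]{AE} for the Allen--Cahn equation and in \cite[Proposition~2.8]{NK} for quadratic energies. Our averaging is a one-sided, two-variable relative of the proof that the global slope is a strong upper gradient \cite[Theorem~1.2.5]{AGS}; averaging over translations also underlies the Riemann sums of \cite[Lemma~4.12]{DFT}. The semicontinuity argument for the dissipation is standard, compare \cite{MRS09}. All these steps are proved below. Apart from textbook facts we quote only a Meyers-type estimate (Theorem~\ref{t.meyers}) and the generation theorem for convex gradient flows (Theorem~\ref{t.brezis}), both of which are also used in \cite{AN}. References to parts of \cite{AN} follow the arXiv version of April 2019.

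\section{Setting and statement of the main result}

\subsection{Elastic energy density}

Let $\M$ be the space of symmetric $2\times2$ matrices. For $\strain\in\M$ put $\strain_v:=\frac12(\tr\strain)\boldsymbol I$, $\strain_d:=\strain-\strain_v$ and $\strain_v^\pm:=\frac12(\tr\strain)_\pm\boldsymbol I$. Given $\mu,\kappa>0$, let
\[
W(z,\strain):=h(z)\Psi_+(\strain)+\Psi_-(\strain),\qquad
\Psi_+(\strain):=\mu|\strain_d|^2+\kappa|\strain_v^+|^2,\qquad
\Psi_-(\strain):=\kappa|\strain_v^-|^2 .
\]
The degradation function $h\in C^{1,1}_{\rm loc}(\R)$ is convex, and $h\ge h(0)>0$.

\subsection{Energy, slopes and power}

Let $\Omega\subset\R^2$ be a bounded connected open set with Lipschitz boundary. Let $\partial_D\Omega$ be a non-empty, relatively open subset of $\partial\Omega$ with finitely many components. We set
\[
\U:=\{u\in H^1(\Omega;\R^2):u=0\text{ on }\partial_D\Omega\},\qquad
\Z:=H^1(\Omega)\cap L^\infty(\Omega),\qquad
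\Z_1:=\{z\in\Z:0\le z\le1\}.
\]
Fix a boundary datum $g\in W^{1,q}([0,T];W^{1,p}(\Omega;\R^2))$ with $1<q<\infty$ and $2<p<\infty$, and a strongly convex function $f\in C^{1,1}_{\rm loc}(\R)$ with $f\ge f(1)\ge0$. Write $\strain(w)$ for the symmetric gradient of $w$ and $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2$. The energy, the stress and the power at $(t,u,z)\in[0,T]\times\U\times\Z$ are
\begin{gather*}
\F(t,u,z):=\int_\Omega W\big(z,\strain(u+g(t))\big)+\tfrac12|\nabla z|^2+f(z)\di x,\\
\stress(t,u,z):=\partial_{\strain}W\big(z,\strain(u+g(t))\big),\qquad
\Pow(t,u,z):=\langle\stress(t,u,z),\strain(\dot g(t))\rangle .
\end{gather*}

\begin{definition}
The slopes of $\F$ are
\begin{align*}
\slu(t,u,z)&:=\limsup_{w\in\U,\ \|w-u\|_{H^1}\to0}\frac{(\F(t,u,z)-\F(t,w,z))_+}{\|w-u\|_{H^1}},\\
\slz(t,u,z)&:=\limsup_{v\in\Z,\ v\le z,\ \|v-z\|_{L^2}\to0}\frac{(\F(t,u,z)-\F(t,u,v))_+}{\|v-z\|_{L^2}} .
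\end{align*}
A triple $(t,u,z)$ is an \emph{equilibrium} if both slopes vanish. By separate convexity, this means that $u$ minimizes $\F(t,\cdot,z)$ on $\U$ and that $z$ minimizes $\F(t,u,\cdot)$ on $\{v\in\Z:v\le z\}$.
\end{definition}

For a curve $\gamma=(t,u,z)$ we abbreviate
\[
\Diss(\gamma;s):=\int_0^s\slu(\gamma)\,\|u'\|_{H^1}+\slz(\gamma)\,\|z'\|_{L^2}\di\rho,\qquad
\Work(\gamma;s):=\int_0^s\Pow(\gamma)\,t'\di\rho .
\]
Throughout, a product is zero whenever one factor is zero, even if the other is infinite or undefined.

\subsection{The staggered scheme and its time-continuous limit}\label{s.scheme}

Let $u_0\in\U$ and $z_0\in\Z_1$ be such that $(0,u_0,z_0)$ is an equilibrium. For $k\ge1$ put $\tau_k:=T/k$, $t^k_i:=i\tau_k$ and $(u^k_0,z^k_0):=(u_0,z_0)$. For $i=1,\dots,k$, start from $(u^k_{i,0},z^k_{i,0}):=(u^k_{i-1},z^k_{i-1})$ and define
\begin{align*}
u^k_{i,j+1}&:=\argmin\{\F(t^k_i,u,z^k_{i,j}):u\in\U\},\\
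z^k_{i,j+1}&:=\argmin\{\F(t^k_i,u^k_{i,j+1},z):z\in\Z,\ z\le z^k_{i,j}\},
\end{align*}
and then $(u^k_i,z^k_i):=\lim_{j\to\infty}(u^k_{i,j},z^k_{i,j})$.

The iterates are joined by the two flows of \cite[Section~4]{AN}. The \emph{displacement flow} with parameters $(t,z)$ solves $u'=-\nabla_u\F(t,u,z)$, where $\nabla_u$ is the gradient in $\U$ for the $H^1$ scalar product. The \emph{phase field flow} with parameters $(t,u)$ and initial datum $z^0\in\Z_1$ is the limit in $L^2$, as $m\to\infty$, of $l\mapsto v^m_{\lfloor ml\rfloor}$, where
\begin{equation}\label{e.euler}
v^m_0:=z^0,\qquad v^m_{n+1}:=\argmin\{\F(t,u,v)+\tfrac m2\|v-v^m_n\|_{L^2}^2:v\in\Z,\ v\le v^m_n\}.
\end{equation}

As in \cite[Section~5.1]{AN}, the curve $\gamma_k=(t_k,u_k,z_k)$ starts from $(0,u_0,z_0)$ and runs, for $i=1,\dots,k$, through the following arcs. On each arc one component moves with unit speed and the other two are frozen.
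\begin{itemize}
\item First comes a \emph{loading arc}, on which $t_k$ grows from $t^k_{i-1}$ to $t^k_i$.
\item Then, for $j=0,1,2,\dots$, come the displacement flow from $u^k_{i,j}$ to $u^k_{i,j+1}$, parametrized by arc-length in $H^1$, and the phase field flow from $z^k_{i,j}$ to $z^k_{i,j+1}$, parametrized by arc-length in $L^2$. These arcs may reduce to points.
\end{itemize}
We denote by $s^k_i$ the total length of the first $i$ steps, with $s^k_0=0$, and set $\gamma_k(s^k_i):=(t^k_i,u^k_i,z^k_i)$. For $s\ge s^k_k$ the curve is constant.

\begin{definition}
A parameter $s$ is a \emph{continuity point} of a curve $(t,u,z)$ if there is no neighborhood of $s$ on which $t$ is constant.
\end{definition}

The following is the main theorem of \cite{AN}.

\begin{theorem}\label{t.main}
The curves $\gamma_k$ are well defined and $\sup_k s^k_k<\infty$. Fix a finite $S\ge\sup_ks^k_k$. A subsequence converges, uniformly on $[0,S]$ in $\R\times H^1\times L^2$, to a curve $\gamma=(t,u,z)\colon[0,S]\to[0,T]\times\U\times\Z$ with $\gamma(0)=(0,u_0,z_0)$. Along it, $z_k(s_k)\weakto z(s)$ in $H^1$ whenever $s_k\to s$. The limit has the following properties.
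\begin{itemize}
\item[$(a)$] \emph{Regularity:} $\gamma\in W^{1,\infty}([0,S];\R\times H^1\times L^2)$, $z\in L^\infty([0,S];H^1)$, and $|t'|+\|u'\|_{H^1}+\|z'\|_{L^2}\le1$ a.e.
\item[$(b)$] \emph{Time parametrization:} $t$ is non-decreasing and maps $[0,S]$ onto $[0,T]$.
\item[$(c)$] \emph{Irreversibility:} $z$ is non-increasing and $0\le z\le1$.
\item[$(d)$] \emph{Equilibrium:} $\slu(\gamma(s))=\slz(\gamma(s))=0$ at every continuity point $s$.
\item[$(e)$] \emph{Energy-dissipation equality:} for every $s\in[0,S]$,
\[
\F(\gamma(s))+\Diss(\gamma;s)=\F(0,u_0,z_0)+\Work(\gamma;s).
\]
\end{itemize}
\end{theorem}

\section{Lemmata}

From now on $C$ denotes a constant which depends only on the data and may change from line to line. A functional $\Phi$ is called $\lambda$-convex for a Hilbert norm if $\Phi-\frac\lambda2\|\cdot\|^2$ is convex.

\subsection{Properties of the energy}

\begin{lemma}\label{l.energy}
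There is $\lambda>0$ such that the following hold for all $t\in[0,T]$, $u\in\U$ and $z\in\Z_1$.
\begin{itemize}
\item[$(a)$] For $a,b\in[0,1]$ and $\strain_1,\strain_2\in\M$,
\begin{align*}
|\partial_{\strain}W(a,\strain_1)-\partial_{\strain}W(b,\strain_2)|&\le C|\strain_1-\strain_2|+C|a-b|\,|\strain_2|,\\
|\Psi_\pm(\strain_1)-\Psi_\pm(\strain_2)|&\le C(|\strain_1|+|\strain_2|)\,|\strain_1-\strain_2| .
\end{align*}
\item[$(b)$] $\F(t,\cdot,z)$ and $\F(t,u,\cdot)$ are $\lambda$-convex for the $H^1$-norms. The first is differentiable, with differential $\varphi\mapsto\langle\stress(t,u,z),\strain(\varphi)\rangle$ at $u$, and its gradient is $C$-Lipschitz.
\item[$(c)$] For $v,\hat v\in\Z$ we have $\F(t,u,v_+)\le\F(t,u,v)$ and
\[
\F(t,u,\min\{v,\hat v\})+\F(t,u,\max\{v,\hat v\})=\F(t,u,v)+\F(t,u,\hat v).
\]
\end{itemize}
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{e.stress}
\partial_{\strain}W(a,\strain)=2\mu h(a)\strain_d+2\kappa\theta\,\strain_v,\qquad\theta=h(a)\text{ if }\tr\strain>0,\quad\theta=1\text{ otherwise}.
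\end{equation}
The first term is linear in $\strain_d$. The second is a continuous, piecewise linear function of $\tr\strain$. Since $0<h(0)\le h(a)\le h(1)$, the map $\partial_{\strain}W(a,\cdot)$ is Lipschitz and strongly monotone, uniformly in $a\in[0,1]$. This gives $(a)$, and with Korn's inequality it gives the claims on $\F(t,\cdot,z)$. The $\lambda$-convexity of $\F(t,u,\cdot)$ follows from the convexity of $h$ and the strong convexity of $f$. In $(c)$, the inequality holds because $h$ and $f$ are non-increasing on $(-\infty,0]$, and the identity holds pointwise a.e.\ for the integrands.
\end{proof}

In particular $\F(t,\cdot,z)$ has a unique minimizer in $\U$, which we denote by $\bar u(t,z)$.

\subsection{Higher integrability of the displacement field}

We use the linear case of \cite[Theorem~1.1 and Remark~1.3]{HMW}. Its geometric hypothesis is regularity in the sense of Gr\"oger, which in the plane follows from our assumptions on $\Omega$ and $\partial_D\Omega$ \cite[Section~5]{HMRS}.

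\begin{theorem}\label{t.meyers}
Given $0<c_1\le c_2$, there are $r_0>2$ and $c_3>0$ with the following property. Let $\mathbb C$ be a measurable field of symmetric linear maps of $\M$ with eigenvalues in $[c_1,c_2]$, let $r\in[2,r_0]$, and let $\Xi\in L^r(\Omega;\M)$. If $u\in\U$ satisfies $\langle\mathbb C\strain(u),\strain(\varphi)\rangle=\langle\Xi,\strain(\varphi)\rangle$ for all $\varphi\in\U$, then $\|u\|_{W^{1,r}}\le c_3\|\Xi\|_{L^r}$.
\end{theorem}

Freeze the coefficients $h(z)$ and $\theta$ in \eqref{e.stress}. The Euler--Lagrange equation of $\bar u(t,z)$ then takes this form, with $\Xi=-\mathbb C\strain(g(t))$ and with $c_1,c_2$ independent of $(t,z)$. Hence, for $r:=\min\{r_0,p\}>2$,
\begin{equation}\label{e.meyers}
\|\strain(\bar u(t,z)+g(t))\|_{L^r}\le C\qquad\text{for all }t\in[0,T],\ z\in\Z_1 .
\end{equation}

\subsection{Properties of the slopes}

By differentiability, $\slu=\|\nabla_u\F\|_{H^1}$. For $\psi\in\Z$, the derivative of $\F$ with respect to $z$ in the direction $\psi$ is
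\[
\partial_z\F(t,u,z)[\psi]=\int_\Omega\big(h'(z)\Psi_+(\strain(u+g(t)))+f'(z)\big)\psi+\nabla z\cdot\nabla\psi\di x .
\]
Convexity gives $\F(t,u,z)-\F(t,u,v)\le-\partial_z\F(t,u,z)[v-z]$. Using this for one inequality and the competitors $v=z+\varepsilon\psi$ for the other, we find
\begin{equation}\label{e.slope}
\slz(t,u,z)=\sup\{-\partial_z\F(t,u,z)[\psi]:\psi\in\Z,\ \psi\le0,\ \|\psi\|_{L^2}\le1\},
\end{equation}
and consequently
\begin{equation}\label{e.convex}
\F(t,u,z)-\F(t,u,v)\le\slz(t,u,z)\,\|z-v\|_{L^2}\qquad\text{for }v\in\Z,\ v\le z .
\end{equation}

For $M>0$ let $K_M:=\{z\in\Z_1:\|z\|_{H^1}\le M\}$, with the distance of $L^2$. This is a compact metric space, and convergence in it implies weak convergence in $H^1$. We give
\[
X_M:=[0,T]\times\U\times K_M
\]
the distance induced by the norm $|t|+\|u\|_{H^1}+\|z\|_{L^2}$.

\begin{lemma}\label{l.cont}
On $X_M$, the maps $\stress$ (with values in $L^2$), $\nabla_u\F$ and $\F-\frac12\|\nabla z\|^2_{L^2}$ are continuous, while $\F$ and $\slz$ are lower semicontinuous.
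\end{lemma}

\begin{proof}
Let $(t_n,u_n,z_n)\to(t,u,z)$ in $X_M$. The strains $\strain(u_n+g(t_n))$ converge in $L^2$, so their images under $\Psi_\pm$ converge in $L^1$. The functions $h(z_n)$, $h'(z_n)$, $f(z_n)$, $f'(z_n)$ are uniformly bounded and converge in measure. Finally, $\nabla z_n\weakto\nabla z$ in $L^2$. Dominated convergence now gives the three continuity statements, the semicontinuity of $\F$, and the continuity of $\partial_z\F[\psi]$ for each fixed $\psi\in\Z$. By \eqref{e.slope}, $\slz$ is a supremum of continuous functions.
\end{proof}

\section{Auxiliary gradient flows}

\subsection{Flows of strongly convex functionals}

The next theorem is classical; see \cite[Theorems~3.1, 3.6 and~3.9]{Brezis} and \cite[Theorem~4.0.4]{AGS}.

\begin{theorem}\label{t.brezis}
Let $H$ be a Hilbert space, let $\Phi\colon H\to(-\infty,+\infty]$ be lower semicontinuous and $\lambda$-convex with $\lambda>0$, and let $\Phi(y^0)<\infty$. Then $\Phi$ has a unique minimizer $\bar y$, and there is a unique $y\in H^1_{\rm loc}([0,\infty);H)$ with $y(0)=y^0$ and $-y'\in\partial\Phi(y)$ a.e. The function $\Phi\circ y$ is absolutely continuous on bounded intervals, and
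\[
(\Phi\circ y)'=-\|y'\|^2\ \text{ a.e.},\qquad\|y(l)-\bar y\|\le e^{-\lambda l}\|y^0-\bar y\| .
\]
If $J_ma$ denotes the minimizer of $\Phi+\frac m2\|\cdot-a\|^2$, then $J_m^{\lfloor ml\rfloor}y^0\to y(l)$ as $m\to\infty$, locally uniformly in $l$.
\end{theorem}

\begin{lemma}\label{l.arc}
The flow $y$ has length $L\le\sqrt{2(\Phi(y^0)-\Phi(\bar y))/\lambda}$. Let $\hat y\colon[0,L]\to H$ be its arc-length parametrization, which joins $y^0$ to $\bar y$. If $G\ge0$ is a Borel function on $\{\Phi<\infty\}$ with $G(y)\le\|y'\|$ a.e., then
\begin{equation}\label{e.arc}
\Phi(\hat y(s))+\int_0^sG(\hat y)\di\rho\le\Phi(y^0)\qquad\text{for all }s\in[0,L].
\end{equation}
\end{lemma}

\begin{proof}
Put $E:=\Phi(y)-\Phi(\bar y)$. Since $-y'\in\partial\Phi(y)$, the $\lambda$-convexity gives
\[
E\le\|y'\|\,\|y-\bar y\|-\tfrac\lambda2\|y-\bar y\|^2\le\tfrac1{2\lambda}\|y'\|^2 .
\]
As long as $E>0$ we thus have $0<\|y'\|\le\|y'\|^2/\sqrt{2\lambda E}=-\sqrt{2/\lambda}\,(\sqrt E)'$ a.e. Once $E=0$, the flow rests at $\bar y$. Integration gives the bound on $L$. If $s=\int_0^l\|y'\|$, a change of variable yields
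\[
\int_0^sG(\hat y)=\int_0^lG(y)\|y'\|\le\int_0^l\|y'\|^2=\Phi(y^0)-\Phi(\hat y(s)).
\]
For $s=L$, let $l\to\infty$ and use $\Phi(\bar y)\le\Phi(y(l))$.
\end{proof}

\subsection{The flow of the displacement field}

The displacement flow is the case $H=\U$ and $\Phi=\F(t,\cdot,z)$. It ends at $\bar u(t,z)$, and \eqref{e.arc} holds with $G=\slu(t,\cdot,z)$.

\begin{proposition}\label{p.uflow}
Let $Q:=[0,T]\times K_M$. There is a compact subset of $\U$ which contains every displacement flow with parameters in $Q$ and initial datum in $\bar u(Q)$, together with its end point.
\end{proposition}

\begin{proof}
For $a=(t,z)\in Q$ write $A_a:=\nabla_u\F(t,\cdot,z)$. Strong monotonicity and Lemma~\ref{l.cont} give
\[
\lambda\|\bar u(a)-\bar u(b)\|_{H^1}\le\|A_b\bar u(a)\|_{H^1}\to\|A_a\bar u(a)\|_{H^1}=0\qquad\text{as }b\to a,
\]
so $\bar u$ is continuous on $Q$. Let $U(\cdot,a,b)$ solve $U'=-A_aU$ with $U(0)=\bar u(b)$. The field $A_au$ is continuous in $(a,u)$ and uniformly Lipschitz in $u$. By Gronwall's lemma, $U$ is therefore continuous on $[0,\infty)\times Q\times Q$. By Theorem~\ref{t.brezis}, $U(l,a,b)\to\bar u(a)$ as $l\to\infty$, uniformly in $(a,b)$. Thus $U$ extends continuously to the compact space $[0,\infty]\times Q\times Q$, and its image is the required set.
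\end{proof}

\subsection{The flow of the phase field}

\begin{proposition}\label{p.zflow}
Fix $t\in[0,T]$, $u\in\U$ and $z^0\in\Z_1$. On $H=L^2(\Omega)$ let $\Phi(v):=\F(t,u,v)$ if $v\in\Z$ and $0\le v\le z^0$, and $\Phi(v):=+\infty$ otherwise. The phase field flow exists and is the gradient flow of $\Phi$ from $z^0$. It is non-increasing, it ends at the unique minimizer of $\F(t,u,\cdot)$ on $\{v\in\Z:v\le z^0\}$, and it satisfies \eqref{e.arc} with $G=\slz(t,u,\cdot)$.
\end{proposition}

\begin{proof}
The functional $\Phi$ is $\lambda$-convex. It is lower semicontinuous by Lemma~\ref{l.cont}, since each sublevel lies in some $K_M$. Let $y$ be its gradient flow. By Lemma~\ref{l.energy}$(c)$, the constraint $v\ge0$ can be dropped when minimizing, which identifies $\bar y$.

We claim that $J_m$ preserves order. Let $a\le b$, $v:=J_ma$, $\hat v:=J_mb$ and $\xi:=(v-\hat v)_+$. Then $v-\xi=\min\{v,\hat v\}$ and $\hat v+\xi=\max\{v,\hat v\}$. Since $m(a-v)\in\partial\Phi(v)$ and $m(b-\hat v)\in\partial\Phi(\hat v)$, Lemma~\ref{l.energy}$(c)$ gives
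\[
0=\Phi(v-\xi)-\Phi(v)+\Phi(\hat v+\xi)-\Phi(\hat v)\ge m\langle b-a+v-\hat v,\xi\rangle\ge m\|\xi\|_{L^2}^2 .
\]
Hence $v\le\hat v$, as claimed.

Since $J_mz^0\le z^0$, it follows that $J_m^{n+1}z^0\le J_m^nz^0$ for all $n$. So the iterates of $J_m$ satisfy the constraint in \eqref{e.euler} automatically. Replacing a competitor $v$ by $v_+$ increases neither term in \eqref{e.euler}, and therefore $v^m_n=J_m^nz^0$ by induction. By Theorem~\ref{t.brezis}, the phase field flow exists, equals $y$, and is non-increasing.

Finally, for a.e.\ $l$ and every $v\in\Z$ with $v\le y(l)$,
\[
\F(t,u,v)\ge\Phi(v_+)\ge\Phi(y(l))-\|y'(l)\|_{L^2}\|v_+-y(l)\|_{L^2}\ge\F(t,u,y(l))-\|y'(l)\|_{L^2}\|v-y(l)\|_{L^2}.
\]
Thus $\slz(t,u,y)\le\|y'\|_{L^2}$ a.e., and Lemma~\ref{l.arc} applies.
\end{proof}

\section{Proof of the convergence result}

\subsection{Length of the scheme and discrete energy estimate}

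\begin{proposition}\label{p.length}
For all $k$ and $i$, the iterates $(u^k_{i,j},z^k_{i,j})$ converge in $H^1\times H^1$ as $j\to\infty$, and $(t^k_i,u^k_i,z^k_i)$ is an equilibrium. The iterates are bounded in $H^1\times H^1$ uniformly in $k,i,j$, and $s^k_k\le C$.
\end{proposition}

\begin{proof}
Fix $k$ and $i$, and assume by induction that $(t^k_{i-1},u^k_{i-1},z^k_{i-1})$ is an equilibrium with $z^k_{i-1}\in\Z_1$. By Proposition~\ref{p.zflow} the iterates exist and $z^k_{i,j}\in\Z_1$. Write $u^j:=u^k_{i,j}$, $z^j:=z^k_{i,j}$, $z^{-1}:=z^0$, $t^0:=t^k_{i-1}$, and $t^j:=t^k_i$ for $j\ge1$. Then, for every $j\ge0$,
\begin{equation}\label{e.min}
u^j=\bar u(t^j,z^{j-1}),\qquad\F(t^j,u^j,z^j)\le\F(t^j,u^j,v)\quad\text{for }v\in\Z,\ v\le z^j .
\end{equation}
By \eqref{e.meyers}, the strains $\strain^j:=\strain(u^j+g(t^j))$ satisfy $\|\strain^j\|_{L^r}\le C$. Define $\nu\in(2,\infty)$ by $\frac1\nu+\frac1r=\frac12$, and put
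\[
\delta_j:=\|g(t^{j+1})-g(t^j)\|_{H^1}+\|z^j-z^{j-1}\|_{L^\nu}.
\]
Only the first term is present for $j=0$, and only the second for $j\ge1$. Let $A_j$ be the energy drop from $u^j$ to $u^{j+1}$, and $B_j$ the drop from $z^j$ to $z^{j+1}$, both at time $t^k_i$.

\smallskip\noindent{\bf Step 1: The displacement.}
Since $\nabla_u\F(t^j,u^j,z^{j-1})=0$, Lemma~\ref{l.energy}$(a)$ and H\"older's inequality give
\begin{equation}\label{e.residual}
\slu(t^{j+1},u^j,z^j)\le\|\stress(t^{j+1},u^j,z^j)-\stress(t^j,u^j,z^{j-1})\|_{L^2}\le C\delta_j .
\end{equation}
By $\lambda$-convexity, $\frac\lambda2\|u^{j+1}-u^j\|_{H^1}^2\le A_j\le C\delta_j\|u^{j+1}-u^j\|_{H^1}$. Hence
\begin{equation}\label{e.ustep}
\|u^{j+1}-u^j\|_{H^1}+\|\strain^{j+1}-\strain^j\|_{L^2}+\sqrt{A_j}\le C\delta_j .
\end{equation}

\noindent{\bf Step 2: The phase field.}
Add to $B_j$ the quantity $\F(t^j,u^j,z^{j+1})-\F(t^j,u^j,z^j)$, which is non-negative by \eqref{e.min}. Only the terms containing $h$ survive. Using $\lambda$-convexity on the left, and Lemma~\ref{l.energy}$(a)$, H\"older's inequality and \eqref{e.ustep} on the right, we obtain
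\[
\tfrac\lambda2\|z^{j+1}-z^j\|_{H^1}^2\le B_j\le\int_\Omega\big(h(z^j)-h(z^{j+1})\big)\big(\Psi_+(\strain^{j+1})-\Psi_+(\strain^j)\big)\di x\le C\delta_j\|z^{j+1}-z^j\|_{L^\nu}.
\]
As $H^1$ embeds in $L^\nu$, this gives
\begin{equation}\label{e.zstep}
\|z^{j+1}-z^j\|_{H^1}+\sqrt{B_j}\le C\delta_j .
\end{equation}

\noindent{\bf Step 3: Summation.}
In the plane the embedding is compact, so $\|v\|_{L^\nu}\le\varepsilon\|v\|_{H^1}+C_\varepsilon\|v\|_{L^1}$ for every $\varepsilon>0$. For a suitable fixed $\varepsilon$, \eqref{e.zstep} and $z^{j+1}\le z^j$ yield
\[
\delta_{j+1}=\|z^{j+1}-z^j\|_{L^\nu}\le\tfrac12\delta_j+C\int_\Omega(z^j-z^{j+1})\di x .
\]
The last term telescopes, and therefore
\begin{equation}\label{e.sum}
\sum_{j\ge0}\delta_j\le2\|g(t^k_i)-g(t^k_{i-1})\|_{H^1}+C\lim_{j\to\infty}\int_\Omega(z^k_{i-1}-z^j)\di x<\infty .
\end{equation}
By \eqref{e.ustep} and \eqref{e.zstep}, $(u^j,z^j)$ converges in $H^1\times H^1$. The limit is an equilibrium at time $t^k_i$ by \eqref{e.min}, \eqref{e.residual} and Lemma~\ref{l.cont}. This closes the induction.

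The right-hand sides of \eqref{e.sum} add up over $i$ to at most $2\int_0^T\|\dot g\|_{H^1}\di t+C|\Omega|$. This bounds the sum of all the $H^1$-increments, and hence the iterates. It also bounds $s^k_k$, because the loading arcs have total length $T$ and, by Lemma~\ref{l.arc}, the two flows with index $j$ have total length at most $C(\sqrt{A_j}+\sqrt{B_j})\le C\delta_j$.
\end{proof}

The energy is thus uniformly bounded at the start of every phase field arc, and it does not increase along the arc. So there is $M$, independent of $k$, such that $\gamma_k$ takes values in $X_M$. Moreover $\gamma_k$ is $1$-Lipschitz in $X_M$. Indeed, it has unit speed on each arc, and it is continuous at $s^k_i$ because the iterates converge. We also have
\begin{equation}\label{e.discrete}
\F(\gamma_k(s))+\Diss(\gamma_k;s)\le\F(0,u_0,z_0)+\Work(\gamma_k;s)\qquad\text{for all }s\in[0,S].
\end{equation}
To see this, add up the identity $\frac{\mathrm d}{\mathrm ds}\F(\gamma_k)=\Pow(\gamma_k)t_k'$ on the loading arcs and the inequality \eqref{e.arc} on the other arcs, and use the lower semicontinuity of $\F$ to pass from $s<s^k_i$ to $s=s^k_i$.

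\subsection{Compactness and lower energy-dissipation inequality}

\begin{proposition}\label{p.lower}
A subsequence of $\gamma_k$ converges uniformly in $X_M$ to a curve $\gamma$ which starts at $(0,u_0,z_0)$, satisfies $(a)$--$(d)$ of Theorem~\ref{t.main}, and satisfies
\begin{equation}\label{e.lower}
\F(\gamma(s))+\Diss(\gamma;s)\le\F(0,u_0,z_0)+\Work(\gamma;s)\qquad\text{for all }s\in[0,S].
\end{equation}
\end{proposition}

\begin{proof}
{\bf Step 1: Compactness.}
By \eqref{e.min}, every iterate $u^k_{i,j}$ belongs to $\bar u([0,T]\times K_M)$. By Proposition~\ref{p.uflow}, all the curves $\gamma_k$ therefore take values in one compact subset of $X_M$. The Arzel\`a--Ascoli theorem gives a subsequence converging uniformly to a $1$-Lipschitz curve $\gamma$ in $X_M$. This implies $(a)$. Properties $(b)$ and $(c)$ and the initial condition pass to the limit.

\smallskip\noindent{\bf Step 2: Equilibrium.}
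Let $s$ be a continuity point and $\delta>0$. For large $k$, the function $t_k$ is not constant on $[s-\delta,s+\delta]\cap[0,S]$. This interval then meets the parameter interval $[s^k_{i-1},s^k_{i-1}+\tau_k]$ of a loading arc. As $\delta$ is arbitrary and $\tau_k\to0$, there are indices $i_k$ with $s^k_{i_k}\to s$. The equilibria $\gamma_k(s^k_{i_k})$ converge to $\gamma(s)$, and $(d)$ follows from Lemma~\ref{l.cont}.

\smallskip\noindent{\bf Step 3: Dissipation.}
Let $G_k:=\slz(\gamma_k)$ and $a_n:=\min\{n,\inf_{k\ge n}G_k\}$. Since $z_k'\weakto z'$ in $L^2(0,S;L^2)$, and the weight $a_n$ is bounded and non-negative,
\[
\liminf_{k\to\infty}\int_0^sG_k\|z_k'\|_{L^2}\ge\liminf_{k\to\infty}\int_0^sa_n\|z_k'\|_{L^2}\ge\int_0^sa_n\|z'\|_{L^2}.
\]
As $n\to\infty$, $a_n$ increases to $\liminf_kG_k\ge\slz(\gamma)$. Monotone convergence, and the same argument for $u$, give $\Diss(\gamma;s)\le\liminf_k\Diss(\gamma_k;s)$.

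\smallskip\noindent{\bf Step 4: Power.}
We have $\Pow(\gamma_k)t_k'=\langle\stress(\gamma_k),\strain((g\circ t_k)')\rangle$, and likewise for $\gamma$. By Lemma~\ref{l.cont}, $\stress(\gamma_k)\to\stress(\gamma)$ uniformly in $L^2$. Also $g\circ t_k\to g\circ t$ uniformly in $H^1$ and, since $0\le t_k'\le1$,
\[
\int_0^S\|(g\circ t_k)'\|_{H^1}^q\le\int_0^S\|\dot g(t_k)\|_{H^1}^q\,t_k'=\int_0^T\|\dot g\|_{H^1}^q .
\]
Hence $(g\circ t_k)'\weakto(g\circ t)'$ in $L^q(0,S;H^1)$, and $\Work(\gamma_k;s)\to\Work(\gamma;s)$. Now \eqref{e.lower} follows from \eqref{e.discrete} and the lower semicontinuity of $\F$.
\end{proof}

\subsection{Upper energy-dissipation inequality}

The next statement makes no reference to the scheme.

\begin{proposition}\label{p.upper}
Let $\gamma=(t,u,z)\colon[0,S]\to X_M$ be any Lipschitz curve with $t$ non-decreasing and $z$ non-increasing. Then
\[
\F(\gamma(b))+\Diss(\gamma;b)\ge\F(\gamma(0))+\Work(\gamma;b)\qquad\text{for all }b\in[0,S].
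\]
\end{proposition}

\begin{proof}
The total displacement $w:=u+g\circ t$ is absolutely continuous in $H^1$. Put $G:=\slz(\gamma)$ and
\[
R(s):=\F(\gamma(s))-\int_0^s\langle\stress(\gamma),\strain(w')\rangle,\qquad
\ell(s):=\int_0^s\|z'\|_{L^2},\qquad
V(s):=\int_0^s\|\strain(w')\|_{L^2}.
\]
By Lemma~\ref{l.cont}, $R$ is bounded and lower semicontinuous. Since
$\langle\stress(\gamma),\strain(w')\rangle\ge\Pow(\gamma)t'-\slu(\gamma)\|u'\|_{H^1}$ a.e., it suffices to prove
\begin{equation}\label{e.goal}
R(0)-R(b)\le\int_0^bG\,\|z'\|_{L^2}.
\end{equation}

\noindent{\bf Step 1: An estimate between two points.}
Let $\omega$ be a non-decreasing modulus of continuity for $\stress$ on the compact set $\{(t(s),u(s),z(c)):s,c\in[0,S]\}$, with $\omega(0)=\omega(0^+)=0$. Let $a\le c$. The ordinary chain rule, with the phase field frozen at $z(c)$, gives
\begin{align*}
R(a)-R(c)={}&\F(t(a),u(a),z(a))-\F(t(a),u(a),z(c))\\
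&+\int_a^c\big\langle\stress(t(s),u(s),z(s))-\stress(t(s),u(s),z(c)),\strain(w'(s))\big\rangle\di s .
\end{align*}
We apply \eqref{e.convex} to the first line, using $z(c)\le z(a)$. For $s\in[a,c]$ we have $\|z(s)-z(c)\|_{L^2}\le\ell(c)-\ell(a)$. Therefore
\begin{equation}\label{e.two}
R(a)-R(c)\le\delta\,G(a)+\omega(\delta)\big(V(c)-V(a)\big)\qquad\text{whenever }\ell(c)-\ell(a)\le\delta .
\end{equation}

\noindent{\bf Step 2: Averaging.}
Let $L:=\ell(b)$ and, for $\rho\ge0$, let
\[
\alpha(\rho):=\max\{s\in[0,b]:\ell(s)\le\rho\}.
\]
Then $\alpha$ is non-decreasing, $\ell(\alpha(\rho))=\min\{\rho,L\}$, and $\alpha(\rho)=b$ for $\rho\ge L$. For $s\in[0,b]$ we have $\alpha(\rho)<s$ if and only if $\rho<\ell(s)$. So $\alpha$ maps Lebesgue measure on $(0,L)$ to the measure $\|z'\|_{L^2}\di s$ on $[0,b]$, and
\[
\int_0^LG(\alpha(\rho))\di\rho=\int_0^bG\,\|z'\|_{L^2}.
\]
For $\delta>0$ and any bounded Borel function $\phi$ on $[0,b]$, we have the telescoping identity
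\[
\int_0^L\big(\phi(\alpha(\rho))-\phi(\alpha(\rho+\delta))\big)\di\rho=\int_0^\delta\phi(\alpha(\rho))\di\rho-\delta\,\phi(b).
\]
Now apply \eqref{e.two} with $a=\alpha(\rho)$ and $c=\alpha(\rho+\delta)$, integrate over $\rho\in(0,L)$, and divide by $\delta$. The identity, used for $\phi=R$ and for $\phi=V\ge0$, yields
\begin{equation}\label{e.average}
\frac1\delta\int_0^\delta R(\alpha(\rho))\di\rho-R(b)\le\int_0^bG\,\|z'\|_{L^2}+\omega(\delta)V(b).
\end{equation}
As $\rho\downarrow0$, $\alpha(\rho)$ tends to a point $a_0$ with $\ell(a_0)=0$. Lower semicontinuity, and \eqref{e.two} with $\delta=0$, give
\[
\liminf_{\rho\downarrow0}R(\alpha(\rho))\ge R(a_0)\ge R(0).
\]
Letting $\delta\to0$ in \eqref{e.average} proves \eqref{e.goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
The curves are well defined and have bounded length by Proposition~\ref{p.length}. Proposition~\ref{p.lower} gives the convergence, properties $(a)$--$(d)$, and one inequality in $(e)$. The weak convergence of $z_k(s_k)$ in $H^1$ follows from its convergence in $K_M$. Proposition~\ref{p.upper}, applied to the limit curve, gives the opposite inequality in $(e)$.
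\end{proof}

\begin{remark}
The alternation of $u$ and $z$ in the limit, discussed in \cite[Appendix~B]{AN}, can also be seen directly. Suppose that $\slz(\gamma)>0$ on $[a,b]$. Then there is $c\in[a,b]$ such that $z$ is constant on $[a,c]$ and $(t,u)$ is constant on $[c,b]$. Indeed, by lower semicontinuity and uniform convergence, $\slz(\gamma_k)>0$ on $[a,b]$ for large $k$. This slope vanishes at the end of each phase field arc, so any such arc whose parameter interval meets $[a,b]$ extends beyond $b$. The claim therefore holds for $\gamma_k$ with some point $c_k$, and it passes to the limit.
\end{remark}

\end{document}
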